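# A direct proof that traces determine coloured isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliott and Im proved that unital, simple, separable, nuclear, $\mathcal Z$-stable C\*-algebras satisfying the UCT are coloured isomorphic when their trace simplices are isomorphic. We give a short direct proof. It uses no C\*-classification theorem, no KK-theory, no computation of Cuntz semigroups and no complemented partitions of unity. It also does not need the UCT.

## 1. Introduction

Fix a free ultrafilter $\omega$ on $\mathbb N$, and write $\iota_B:B\to B_\omega$ for the embedding of $B$ in its norm ultrapower. *Trace* means tracial state. An *order zero map* is a completely positive contractive (c.p.c.) map that preserves orthogonality. A sequence $(\tau_n)$ in $T(B)$ defines the *limit trace* $(b_n)\mapsto\lim_\omega\tau_n(b_n)$ on $B_\omega$. A constant sequence $\tau$ gives the *constant limit trace* $\tau_\omega$.

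We use the definitions of Elliott and Im [EI]. Order zero maps $\theta_1,\theta_2:A\to B_\omega$ are *coloured equivalent* if there are contractions $v_1,v_2,w_1,w_2\in B_\omega$ with
$$\theta_1=\sum_{i=1}^2w_i\theta_2(\cdot)w_i^*,\qquad \theta_2=\sum_{i=1}^2v_i\theta_1(\cdot)v_i^*,\qquad \sum_{i=1}^2w_i^*w_i=\sum_{i=1}^2v_i^*v_i=1,$$
where $w_i^*w_i$ commutes with $\theta_2(A)$ and $v_i^*v_i$ commutes with $\theta_1(A)$.

Unital C\*-algebras $A$ and $B$ are *coloured isomorphic* if there are order zero maps $\varphi:A_\omega\to B_\omega$ and $\psi:B_\omega\to A_\omega$ such that:

- $\psi\varphi\iota_A$ is coloured equivalent to $\iota_A$, and $\varphi\psi\iota_B$ is coloured equivalent to $\iota_B$;
- $\varphi$ and $\psi$ pull constant limit traces back to constant limit traces.

**Theorem A.** *Let $A$ and $B$ be unital, simple, separable, nuclear, $\mathcal Z$-stable C\*-algebras. Let $\gamma:T(B)\to T(A)$ be an affine homeomorphism, where both simplices may be empty. Then $A$ and $B$ are coloured isomorphic, through maps satisfying $\tau_\omega\varphi=\gamma(\tau)_\omega$ and $\gamma(\tau)_\omega\psi=\tau_\omega$ for all $\tau\in T(B)$.*

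### Previous results

Coloured equivalence of maps was defined in [BBSTWW]. Castillejos [Ca] introduced a version of coloured isomorphism and treated classifiable algebras with at most one trace. Theorem A, with the additional assumption of the UCT, is the main theorem of [EI] (Theorem 4.5 in the published version). The closing question of [EI] raises the possibility of removing the UCT.

The proof in [EI] is the only one I know of in the literature. It can be shortened by applying the classification of embeddings [CGSTW, Theorem B and Corollary C] to the unitised cone over $A$. That would also remove the UCT, since cones satisfy it. However, that route moves the whole difficulty into the classification theorem.

### What is new

The contribution is a direct proof, in which both existence and uniqueness of order zero maps are derived from the standard facts listed in Section 2.

| Step | Inputs in [EI] | Here |
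|---|---|---|
| Uniqueness, with traces | The uniqueness theorem of [BBSTWW] and complemented partitions of unity [CETWW] | Hahn–Banach, a compression lemma and an explicit unitary (Lemmas 2–4) |
| Existence, with traces | AF embeddings from [GLN] and the quasidiagonality theorem, then construction and lifting of Cuntz semigroup morphisms | Hahn–Banach and a Cauchy sequence (Section 4) |
| No traces | Kirchberg's embedding theorem and [BBSTWW, §9] | The same argument, with two short additions |

Two observations account for the saving. First, a convex combination of solutions found one trace at a time works for all traces at once, and $\mathcal Z$ realises convex combinations. Second, two homomorphisms on a cone that agree on a large element are approximately conjugate by a unitary that can be written down.

Several ingredients are adapted from earlier work.

- The conclusion of Lemma 2 is known via complemented partitions of unity [CETW].
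- Lemma 3 is a version of Matui and Sato's property (SI) argument [MS], [KR], [BBSTWW], which has its roots in Kirchberg's work.
- The subdivided homotopy in Lemma 4 is a classical device [Vo], [Da]. Stabilising summands are removed by KK-theoretic methods in [Sc], [CGSTW] and, in general, [Sz]. Here one formula does this.
- The first two cases of Lemma 6 follow [Vo] and [SWW]. The tensor product gluing in the third is modelled on [BBSTWW, §7]. The Cauchy sequence is Elliott's intertwining argument.
- The two colours $h$ and $1-h$ come from [SWW] and [BBSTWW].

## 2. Standard facts

Throughout, $A$ and $B$ are unital, simple, separable and nuclear, and $B$ is $\mathcal Z$-stable. We write $\pi_\tau$ for a GNS representation and $\operatorname{tr}$ for the trace of $\mathcal Z$. On $B_\omega$ put
$$\|x\|_2=\sup_{\tau\in T(B_\omega)}\tau(x^*x)^{1/2},\qquad J=J_B=\{x:\|x\|_2=0\}.$$
If $T(B)=\varnothing$, then $J=B_\omega$ and all conditions on traces are vacuous.

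**(F1) Cones** [WZ]. A c.p.c. map $\varphi$ on a unital algebra has order zero exactly when $\varphi(a)\varphi(b)=\varphi(1)\varphi(ab)$ for all $a,b$. Let
$$D=\{x\in C([0,1],A):x(0)\in\mathbb C1\},$$
and let $\mathbf t\in D$ be the central element $t\mapsto t1$. The algebra $D$ is separable and nuclear. Order zero maps $\varphi:A\to B_\omega$ correspond to unital \*-homomorphisms $\Phi:D\to B_\omega$ by $\varphi(a)=\Phi(\mathbf ta)$.

**(F2) $\mathcal Z$-stability.** Limit traces are weak\* dense in $T(B_\omega)$ [Oz, Theorem 8]. Since $B\cong B\otimes\mathcal Z^{\otimes\infty}$ [JS], each separable unital subalgebra $C\subset B_\omega$ commutes with a unital copy of $\mathcal Z$. For any such copy, $C^*(C,\mathcal Z)=C\otimes\mathcal Z$, and $\tau(cz)=\tau(c)\operatorname{tr}(z)$ for every trace $\tau$. We fix a positive contraction $h\in\mathcal Z$ whose spectral distribution is Lebesgue measure on $[0,1]$ [R1, Theorem 2.1].

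**(F3) The diagonal argument** [KR, Lemma 3.1]. Consider countably many conditions on a tuple from a fixed ball of $B_\omega$. Suppose each asks that a \*-polynomial with coefficients in $B_\omega$ vanish in $\|\cdot\|$ or in $\|\cdot\|_2$. If every finite set of the conditions can be met to any tolerance, then all can be met exactly.

Applied to a quasicentral approximate unit, this gives the following [KR, Proposition 4.6]. For each separable subalgebra $C\subset B_\omega$ there is a positive contraction $f\in B_\omega$ with
$$[f,C]=0,\qquad 1-f\in J,\qquad f(C\cap J)=0.\tag{1}$$

**(F4) Comparison** [R1], [Ha]. Put $d_\tau(a)=\lim_m\tau(a^{1/m})$. Suppose $a,b\in B_+$, $b\ne0$, and $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(B)$. Then for each $\varepsilon>0$ there is $y\in\overline{bB}$ with $y^*y=(a-\varepsilon)_+$.

If $T(B)=\varnothing$, then $B$ and $B_\omega$ are simple and purely infinite. In such an algebra, nonzero projections with the same $K_0$-class are equivalent (Cuntz; see [R2]).

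**(F5) Nuclearity** (see [BO]). Let $E$ be unital, separable and nuclear. By Connes' theorem, $\pi_\sigma(E)''$ is hyperfinite for every $\sigma\in T(E)$. It therefore has a unital trace-preserving embedding in the hyperfinite II$_1$ factor $\mathcal R$. By the Choi–Effros theorem, c.p.c. maps from $E$ to a quotient have c.p.c. lifts, and unital ones have unital lifts.

**(F6) Excision and Glimm's lemma** [BO, §§1.4, 1.7]. Let $E$ be unital and separable, $F\subset E$ finite, and $\varepsilon>0$.

- If $\mu$ is a pure state of $E$, there is $a\in E_+$ of norm one with $\|a(x-\mu(x))a\|<\varepsilon$ for $x\in F$.
- If $E\subset\mathcal B(H)$ contains $1_H$ and no nonzero compact operator, and $\sigma:E\to M_m$ is unital completely positive, there are $\xi_1,\dots,\xi_m\in H$ with $|\sigma(x)_{ij}-\langle x\xi_j,\xi_i\rangle|<\varepsilon$ for $x\in F$.

**(F7) Hahn–Banach.** Let $K$ be a compact convex set and $\mathcal G$ a set of continuous affine maps $K\to\mathbb R^m$. Any continuous affine map in the pointwise closure of $\mathcal G$ is a uniform limit of convex combinations from $\mathcal G$.

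Indeed, every bounded functional on $\operatorname{Aff}(K)$ is a linear combination of point evaluations: extend it to a signed measure and take barycentres. So the pointwise topology is the weak topology, and Mazur's theorem applies.

## 3. Uniqueness

Call a unital \*-homomorphism $\Phi:D\to B_\omega$ *admissible* if it is injective and $\tau\Phi$ is faithful for every $\tau\in T(B_\omega)$.

**Theorem 1.** *Admissible homomorphisms $\Phi,\Psi:D\to B_\omega$ with $\tau\Phi=\tau\Psi$ for all $\tau\in T(B_\omega)$ are unitarily equivalent.*

We first prove this modulo $J$.

**Lemma 2.** *Under these hypotheses there is a unitary $u\in B_\omega$ with $u\Phi(x)u^*-\Psi(x)\in J$ for all $x\in D$.*

*Proof.* We may assume $T(B)\neq\varnothing$. Fix a finite set $F\subset D$ and $\varepsilon>0$. For self-adjoint $k\in B_\omega$ with $\|k\|\le\pi$, put
$$c(k)=\sum_{x\in F}\big|\exp(ik)\Phi(x)\exp(-ik)-\Psi(x)\big|^2.$$
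By (F3), it suffices to find one $k$ with $\tau(c(k))<2\varepsilon$ for all $\tau\in T(B_\omega)$.

*One trace.* Fix $\tau$ and let $M=\pi_\tau(B_\omega)''$. Both $\Phi$ and $\Psi$ induce normal trace-preserving embeddings of $N=\pi_{\tau\Phi}(D)''$ into $M$. These agree under every normal trace of $M$, because such a trace restricts to a trace on $B_\omega$. Projections of $M$ that agree under all normal traces are equivalent. So the two embeddings are unitarily equivalent on each finite-dimensional unital subalgebra of $N$.

Now $N$ is hyperfinite, and every unitary of $M$ has the form $\exp(ik)$ with $k=k^*$ and $\|k\|\le\pi$. Kaplansky's density theorem therefore gives $\inf_k\tau(c(k))=0$.

*All traces.* Apply this to the mean of finitely many traces. It shows that $0$ is in the pointwise closure of the nonnegative affine functions $\tau\mapsto\tau(c(k))$. By (F7), there are $k_1,\dots,k_m$ and convex coefficients $\alpha_j>0$ with
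$$\sum_j\alpha_j\,\tau(c(k_j))<\varepsilon\qquad\text{for all }\tau\in T(B_\omega).$$
Choose a continuous path $k(t)$, $t\in[0,1]$, in the convex hull of the $k_j$, which equals $k_j$ on an interval of length almost $\alpha_j$. Since $c$ is bounded, we can arrange that $\int_0^1\tau(c(k(t)))\,dt<2\varepsilon$ for all $\tau$.

Let $C$ be generated by $\Phi(D)$, $\Psi(D)$ and the $k_j$, and take a unital copy of $\mathcal Z$ commuting with $C$. By (F2), $C^*(C,h)=C([0,1],C)$, and each $\tau$ acts on this algebra by $x\mapsto\int_0^1\tau(x(t))\,dt$. The path is thus an element $k\in B_\omega$, and it has the required property. ∎

Call a positive contraction $f\in B_\omega$ *large* for an admissible $\Phi$ if
$$[f,\Phi(D)]=0,\qquad 1-f\in J,\qquad \|f\Phi(x)\|=\|x\|\quad(x\in D).$$
When $T(B)\ne\varnothing$, the last condition follows from the second, because $\Phi$ is injective modulo $J$.

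**Lemma 3.** *Let $\Phi$ be admissible, $f$ large for $\Phi$, and $\rho:D\to M_N(J)$ completely positive. There is a row $s\in M_{1,N}(B_\omega)$ with*
$$fs=s,\qquad s^*\Phi(x)s=\rho(x)\quad(x\in D).$$
*If $\rho=\rho(1)\Theta$ for a unital \*-homomorphism $\Theta:D\to M_N(B_\omega)$ whose range commutes with $\rho(1)$, then $\Phi(x)s=s\Theta(x)$ for all $x$.*

*Proof.* The last assertion follows by expanding $|\Phi(x)s-s\Theta(x)|^2$, which gives $0$. For the rest, by (F3), it suffices to find approximate solutions on a finite set $F$ of contractions. We include $1$ in $F$, which keeps these solutions bounded.

*Step 1: $N=1$ and $\rho=\mu(\cdot)e$, with $\mu$ a pure state and $e\in J$ a positive contraction.* Given $0<\varepsilon<1$, choose $a$ by excision and put $b=(f\Phi(a)-1+\varepsilon)_+$. By largeness and admissibility, $b\ne0$ and
$$\tau(b)=\tau\Phi\big((a-1+\varepsilon)_+\big)>0\qquad(\tau\in T(B_\omega)).$$
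Lift $f\Phi(a)$ and $e$ to sequences of positive contractions $g_n$ and $e_n$, and put $b_n=(g_n-1+\varepsilon)_+$. For $\omega$-almost all $n$ we have $b_n\neq0$ and
$$d_\tau((e_n-\varepsilon)_+)\le\tau(e_n)/\varepsilon<\tau(b_n)\le d_\tau(b_n)\qquad\text{for all }\tau\in T(B).$$
Indeed, if the middle inequality failed, some limit trace would satisfy $\tau(b)\le\tau(e)/\varepsilon=0$.

By (F4) there is a contraction $y\in B_\omega$ with $y^*y=(e-2\varepsilon)_+$ and $\|(1-f\Phi(a))y\|\le\varepsilon$. Since $f$ and $\Phi(a)$ are commuting positive contractions, both $fy$ and $\Phi(a)y$ are within $\varepsilon$ of $y$. Hence, for $x\in F$,
$$\|y^*\Phi(x)y-\mu(x)e\|\le\|a(x-\mu(x))a\|+6\varepsilon<7\varepsilon.$$
This proves the lemma in the case of Step 1.

*Step 2: the general case.* Below, $\approx$ denotes approximation on $F$ to any prescribed tolerance. By nuclearity, $\rho\approx\eta\sigma$ with $\sigma:D\to M_m$ unital completely positive and $\eta:M_m\to M_N(J)$ completely positive. The Choi matrix $[\eta(E_{ij})]$ is positive, so it is a finite sum of matrices $[r_i^*r_j]$ with $r_i\in M_{1,N}(J)$. After replacing $\sigma$ by a direct sum of copies of itself and reindexing, we have
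$$\rho(x)\approx\sum_{i,j}\sigma(x)_{ij}\,r_i^*r_j.$$

Fix a pure state $\lambda$ of $A$, with GNS vector $\xi$. For $t>0$, the state $\lambda_t(x)=\lambda(x(t))$ of $D$ is pure. The representation $\bigoplus_{t\in\mathbb Q\cap(0,1]}\pi_\lambda\circ\operatorname{ev}_t$ is faithful, as $A$ is simple. Its range contains no nonzero compact operator, as $\|x(t)\|$ is continuous in $t$. Any finitely many vectors in this representation can be approximated by vectors $(\pi_\lambda(c_i(t))\xi)_{t\in X}$, with $X$ finite and $c_i\in D$. Glimm's lemma therefore gives such $X$ and $c_i$ with
$$\sigma(x)_{ij}\approx\sum_{t\in X}\lambda_t(c_i^*xc_j).$$

By (1), there is a positive contraction $e\in J$ with $er_i=r_i$ for all $i$. Step 1 gives $y_t$ with $fy_t=y_t$ and $y_t^*\Phi(\cdot)y_t=\lambda_t(\cdot)e$. Evaluating at $(\mathbf t-t)^2$ shows that $\Phi(\mathbf t)y_t=ty_t$. Since $\mathbf t$ is central, it follows that $y_t^*\Phi(D)y_{t'}=0$ for $t\ne t'$. So $s=\sum_{i,t}\Phi(c_i)y_tr_i$ satisfies $fs=s$ and
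$$s^*\Phi(x)s=\sum_{i,j,t}\lambda_t(c_i^*xc_j)\,r_i^*r_j\approx\rho(x).\qquad∎$$

The next lemma is the core of the proof.

**Lemma 4.** *Let $\Phi,\Psi$ be admissible. If $f\Phi=f\Psi$ for some $f$ that is large for $\Phi$, then $\Phi$ and $\Psi$ are unitarily equivalent.*

*Proof.* Taking adjoints gives $\Phi(x)f=\Psi(x)f$, so $f$ also commutes with $\Psi(D)$. Put
$$g=\min(2f,1),\qquad e=\min(2-2f,1),\qquad R=\begin{pmatrix}g&-\sqrt{1-g^2}\\ \sqrt{1-g^2}&g\end{pmatrix}.$$
Then $R$ is unitary and $e\in J$. Functional calculus gives
$$g(\Phi-\Psi)=0,\qquad e(\Phi-\Psi)=\Phi-\Psi,\qquad e(R-1)=R-1.\tag{2}$$

*Equivalence after adding a summand.* Fix a finite set $F\subset D$ and $\varepsilon>0$. For $0\le j\le n$, define $\beta_j:D\to D$ by $\beta_j(x)(t)=x(jt/n)$. Take $n$ so large that $\|\beta_j(x)-\beta_{j-1}(x)\|\le\varepsilon$ for $x\in F$ and $1\le j\le n$.

Put $\Phi_j=\Phi\beta_j$ and $\Psi_j=\Psi\beta_j$. Then $\Phi_n=\Phi$ and $\Psi_n=\Psi$, while $\Phi_0=\Psi_0$ because $x(0)$ is a scalar. The first identity in (2) gives
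$$R(\Phi_j\oplus\Psi_j)R^*=\Psi_j\oplus\Phi_j.$$
Define
$$\Theta=(\Psi_{n-1}\oplus\Phi_{n-1})\oplus\dots\oplus(\Psi_1\oplus\Phi_1)\oplus\Psi_0,\qquad P=\Phi\oplus\Theta,\qquad Q=\Psi\oplus\Theta.$$
Moving the brackets, we have $P=(\Phi_n\oplus\Psi_{n-1})\oplus\dots\oplus(\Phi_1\oplus\Psi_0)$. Conjugation by $R^{\oplus n}$ takes this, up to $2\varepsilon$ on $F$, to
$$(\Psi_n\oplus\Phi_{n-1})\oplus\dots\oplus(\Psi_1\oplus\Phi_0)=\Psi\oplus(\Phi_{n-1}\oplus\Psi_{n-1})\oplus\dots\oplus(\Phi_1\oplus\Psi_1)\oplus\Psi_0.$$
Conjugation by $1\oplus R^{\oplus(n-1)}\oplus1$ takes the latter exactly to $Q$. So the unitary $W=(1\oplus R^{\oplus(n-1)}\oplus1)R^{\oplus n}$ in $M_{2n}(C^*(1,f))$ satisfies
$$\|WP(x)-Q(x)W\|\le2\varepsilon\quad(x\in F),\qquad e(W-1)=W-1.\tag{3}$$

*Removing the summand.* Apply Lemma 3 to $\rho=e^2\Theta$. It gives a row $s$ with $fs=s$, $s^*s=e^21_{2n-1}$ and $\Phi s=s\Theta$. From $fs=s$ we get $es=0$ and $\Psi s=\Phi s$. Hence the row $S=(e,\ s)$ is a contraction, and
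$$S^*S=e^21_{2n},\qquad \Phi S=SP,\qquad \Psi S=SQ,\qquad S(P-Q)S^*=\Phi-\Psi.$$
The last identity uses (2). By (3), $S^*S$ acts as a unit on $W-1$. So $Y\mapsto SYS^*$ is a \*-homomorphism on $C^*(W-1)$, and
$$U=1+S(W-1)S^*$$
is a unitary in $B_\omega$. Finally,
$$U\Phi-\Psi U=\Phi-\Psi+S\big((W-1)P-Q(W-1)\big)S^*=S(WP-QW)S^*.$$
By (3), this has norm at most $2\varepsilon$ on $F$. Now apply (F3). ∎

*Proof of Theorem 1.* Suppose $T(B)\ne\varnothing$. By Lemma 2 we may assume that $\Phi-\Psi$ takes values in $J$. Choose $f$ as in (1) for $C=C^*(\Phi(D),\Psi(D))$. Then $f$ is large for $\Phi$ and $f\Phi=f\Psi$, so Lemma 4 applies.

Suppose $T(B)=\varnothing$. Then $J=B_\omega$, and $1$ is large for both maps. Lemma 3, applied to $\Psi$ with $\rho=\Phi$, gives an isometry $v$ with $\Psi v=v\Phi$. Applied to $\Phi$ with $\rho=\Phi\oplus\Phi$, it gives isometries $s_1,s_2$ with orthogonal ranges that commute with $\Phi(D)$. The projection $f=s_1s_1^*$ is large for $\Phi$. The projections $1-f$ and $1-vfv^*$ are nonzero and have the same $K_0$-class, so by (F4) there is a unitary $u$ with $uf=vf$. Then $u^*\Psi(\cdot)uf=\Phi(\cdot)f$, and Lemma 4 applies to $\Phi$ and $u^*\Psi(\cdot)u$. ∎

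Call an order zero map $\varphi:A\to B_\omega$ *normalised* if $\|\varphi(1)\|=1$ and $\tau\varphi\in T(A)$ for all $\tau\in T(B_\omega)$.

**Corollary 5.** *Let $\varphi,\psi:A\to B_\omega$ be normalised order zero maps with $\tau\varphi=\tau\psi$ for all $\tau\in T(B_\omega)$. Let $z$ be a positive element with spectrum $[0,1]$ in a unital copy of $\mathcal Z$ that commutes with both ranges. Then $z\varphi$ and $z\psi$ are isometric and unitarily equivalent.*

*Proof.* Let $\Phi,\Psi$ correspond to $z\varphi,z\psi$ under (F1). By (F2), $\Phi(\mathbf t)=\varphi(1)\otimes z$ has spectrum $[0,1]$. Since $A$ is simple, every nonzero closed ideal of $D$ contains a nonzero function of $\mathbf t$. So $\Phi$ is injective, and $z\varphi$ is isometric.

Let $\tau\in T(B_\omega)$. Since $1-\varphi(1)\in J$, we have, for $m\ge1$,
$$\tau\Phi(\mathbf t^ma)=\tau\big(z^m\varphi(1)^{m-1}\varphi(a)\big)=\operatorname{tr}(z^m)\,\tau\varphi(a).$$
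Hence $\tau\Phi(x)=\int\tau\varphi(x(t))\,d\nu(t)$ for all $x\in D$, where $\nu$ is the spectral distribution of $z$. Traces on the simple algebras $\mathcal Z$ and $A$ are faithful, so $\nu$ has full support and $\tau\Phi$ is faithful. The same holds for $\Psi$, and $\tau\Phi=\tau\Psi$. Apply Theorem 1. ∎

## 4. Existence

In this section $\gamma:T(B)\to T(A)$ is any continuous affine map.

**Lemma 6.** *There are c.p.c. maps $\varphi_n:A\to B$ such that $\|\varphi_n(1)\|\to1$ and, for all $a,b\in A$,*
$$\|\varphi_n(a)\varphi_n(b)-\varphi_n(1)\varphi_n(ab)\|\to0,\qquad \sup_{\tau\in T(B)}|\tau\varphi_n(a)-\gamma(\tau)(a)|\to0.\tag{4}$$

*Proof. Case 1: $T(B)=\varnothing$.* Then $B$ contains a non-unitary isometry, and hence a copy of $\mathcal K(\ell^2)$. Represent $A$ unitally on $\ell^2$, and take an approximate unit $(e_n)$ of $\mathcal K(\ell^2)$ that is quasicentral for $A$. Put $\varphi_n(a)=e_nae_n$.

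*Case 2: $B=\mathcal Z$.* Let $\sigma=\gamma(\operatorname{tr})$. By Kaplansky's theorem, $\mathcal R=\pi_{\operatorname{tr}}(\mathcal Z)''$ embeds in $\mathcal Z_\omega/J_{\mathcal Z}$. So (F5) gives a unital \*-homomorphism $A\to\mathcal Z_\omega/J_{\mathcal Z}$ inducing $\sigma$, and a unital completely positive lift $\theta:A\to\mathcal Z_\omega$.

Choose $f$ as in (1) for $C=C^*(\theta(A))$. Then $f(\theta(a)\theta(b)-\theta(ab))=0$, so $f\theta$ has order zero. It still induces $\sigma$. Lift it to a sequence of c.p.c. maps $A\to\mathcal Z$, and pass to a subsequence to turn limits along $\omega$ into ordinary limits. Denote the resulting maps by $\theta_n^\sigma$.

*Case 3: $T(B)\neq\varnothing$.* Write $B=B_0\otimes\mathcal Z\otimes\mathcal Z$ and identify $T(B)$ with $T(B_0)$. Fix $\varepsilon>0$ and a finite set $F\subset A$ of self-adjoint contractions containing $1$. By restriction to $F$, regard traces on $A$ as points of $\mathbb R^F$. Let $\mathcal G$ consist of the maps
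$$T(B_0)\to\mathbb R^F,\qquad \tau\mapsto\sum_k\tau(b_k)\sigma_k,$$
where the sum is finite, the $b_k\in B_0$ are orthogonal positive contractions, and $\sigma_k\in T(A)$.

We claim that $\gamma$ is in the pointwise closure of $\mathcal G$. Let $\tau_1,\dots,\tau_m\in T(B_0)$ have mean $\tau$. Each $\tau_j$ extends to $M=\pi_\tau(B_0)''$ as $\tau(z_j\,\cdot)$, with $z_j\in M$ positive and central. Split $1$ into finitely many nonzero central projections $q_k$ on which every $z_j$ is nearly constant, and put $\tau^{(k)}=\tau(q_k\,\cdot)/\tau(q_k)$.

The convex combination $\sum_k\tau_j(q_k)\tau^{(k)}$ is then as close to $\tau_j$ in norm as we wish. Since $\gamma$ is continuous and affine, $\sum_k\tau_j(q_k)\gamma(\tau^{(k)})$ is close to $\gamma(\tau_j)$ on $F$. Finally, the $q_k$ are strong limits of orthogonal positive contractions from $B_0$: apply Kaplansky's theorem to $\sum_kkq_k$, and use disjoint bump functions around the integers. This proves the claim.

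By (F7), some convex combination $\tau\mapsto\sum_i\alpha_i\sum_k\tau(b_{ik})\sigma_{ik}$ of members of $\mathcal G$ is within $\varepsilon$ of $\gamma$ on $F$, uniformly in $\tau$. Choose orthogonal positive contractions $p_i\in C^*(h)$ with $\sum_i|\operatorname{tr}(p_i)-\alpha_i|<\varepsilon$, and put
$$\chi_n(a)=\sum_{i,k}b_{ik}\otimes p_i\otimes\theta_n^{\sigma_{ik}}(a).$$
The elements $b_{ik}\otimes p_i$ are orthogonal positive contractions. So the $\chi_n$ are c.p.c. and satisfy the first condition in (4). For large $n$ we have $|\tau\chi_n(a)-\gamma(\tau)(a)|<3\varepsilon$ for all $a\in F$ and $\tau\in T(B)$. In particular, $\|\chi_n(1)\|>1-3\varepsilon$. Now let $F$ increase, let $\varepsilon\to0$, and choose a diagonal sequence. ∎

**Theorem 7.** *For each $0<c<1$ there is an isometric order zero map $\varphi:A\to B$ with $\tau\varphi=c\,\gamma(\tau)$ for all $\tau\in T(B)$.*

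*Proof.* The element $z=h^{(1-c)/c}$ has spectrum $[0,1]$ and trace $c$. Write $B=B_1\otimes\mathcal Z$ with $B_1\cong B$, and identify $T(B)$ with $T(B_1)$. Take $\varphi_n:A\to B_1$ from Lemma 6 and put $\chi_n=\varphi_n(\cdot)\otimes z$. With $(a_i)$ dense in the unit ball of $A$, define a pseudometric on c.p.c. maps $A\to B$ by
$$\delta(\chi,\chi')=\inf_{u\in U(B)}\sum_i2^{-i}\|u\chi(a_i)u^*-\chi'(a_i)\|.$$

Let $m_j,n_j\to\infty$. The sequences $(\varphi_{m_j}\otimes1)_j$ and $(\varphi_{n_j}\otimes1)_j$ induce order zero maps $A\to B_\omega$ of norm one whose ranges commute with $1\otimes\mathcal Z$. By (4), both pull each limit trace $\tau$ back to $\gamma(\tau|_B)$. By density, the same holds for all $\tau\in T(B_\omega)$. So Corollary 5 applies. Unitaries in $B_\omega$ lift to sequences of unitaries, and hence
$$\lim_{j\to\omega}\delta(\chi_{m_j},\chi_{n_j})=0,\qquad \lim_{j\to\omega}\|\chi_{n_j}(a)\|=\|a\|\quad(a\in A).$$
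Since $m_j$ and $n_j$ were arbitrary, $(\chi_n)$ is $\delta$-Cauchy and $\|\chi_n(a)\|\to\|a\|$.

Pass to a subsequence with $\delta(\chi_n,\chi_{n+1})<2^{-n}$. After its terms are conjugated successively by suitable unitaries, it converges pointwise in norm. The limit $\varphi$ is c.p.c. and isometric. By (4), it has order zero and satisfies $\tau\varphi=c\,\gamma(\tau)$. ∎

## 5. Proof of Theorem A

Choose $c_n\in(0,1)$ with $c_n\to1$. Theorem 7 gives isometric order zero maps $\varphi_n:A\to B$ and $\psi_n:B\to A$ with
$$\tau\varphi_n=c_n\gamma(\tau)\quad(\tau\in T(B)),\qquad \sigma\psi_n=c_n\gamma^{-1}(\sigma)\quad(\sigma\in T(A)).$$
These induce order zero maps $\varphi:A_\omega\to B_\omega$ and $\psi:B_\omega\to A_\omega$. For $a=(a_n)\in A_\omega$ and $\tau\in T(B)$,
$$\tau_\omega(\varphi(a))=\lim_\omega c_n\gamma(\tau)(a_n)=\gamma(\tau)_\omega(a).$$
Likewise $\gamma(\tau)_\omega\psi=\tau_\omega$. So both maps preserve constant limit traces, as stated.

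The map $\theta=\psi\varphi\iota_A$ is isometric and has order zero. For every $\sigma\in T(A)$ we have $\sigma\psi_n\varphi_n=c_n^2\sigma$. Hence $\tau\theta=\tau\iota_A$ for all limit traces $\tau$, and by density for all $\tau\in T(A_\omega)$. In particular, $\theta$ is normalised.

Take a unital copy of $\mathcal Z$ in $A_\omega$ that commutes with $A$ and $\theta(A)$, and put $h_1=h$ and $h_2=1-h$. Corollary 5 gives unitaries $u_1,u_2\in A_\omega$ with
$$u_i\,h_i\theta(a)\,u_i^*=h_ia\qquad(a\in A).$$
Put $w_i=u_ih_i^{1/2}$ and $v_i=u_i^*h_i^{1/2}$. Then
$$\sum_iw_i\theta(a)w_i^*=a,\qquad \sum_iv_iav_i^*=\theta(a),\qquad w_i^*w_i=v_i^*v_i=h_i.$$
The $h_i$ sum to $1$ and commute with $A$ and $\theta(A)$. So $\psi\varphi\iota_A$ is coloured equivalent to $\iota_A$. By symmetry, $\varphi\psi\iota_B$ is coloured equivalent to $\iota_B$. ∎
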